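\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[The $p$-adic criterion for $E$-operators]
{A short proof of the $p$-adic criterion for $E$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article gives an elementary proof of the $p$-adic
characterization of $E$-operators that Manjra and Remmal obtained
\cite[Th\'eor\`eme 1.1]{MR2} in answer to a conjecture of Andr\'e
\cite[4.7]{A2}.

We begin with notation. Throughout, $K$ is a number field and $V_0$ is
its set of finite places. If $v\in V_0$ has residue characteristic
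$p$, then $|p|_v=1/p$ and $\pi_v=p^{-1/(p-1)}$. We write
$\partial=d/dx$ and $D=K[x,\partial]$. Given a nonzero $L\in D$ and
$r>0$, expand the solutions of $L$ at a $v$-adic generic point of
absolute value $r$. The minimum of $r$ and of their radii of
convergence is the \emph{generic radius of convergence} $R_v(L,r)$.
The \emph{Fourier--Laplace transform} is the $K$-algebra automorphism
$\cF$ of $D$ with $\cF(x)=-\partial$ and $\cF(\partial)=x$.

The $G$-operators are the operators that satisfy Galochkin's condition
on denominators, recalled in Section 3. By a theorem of the
Chudnovskys \cite{CC}, they include the minimal operator of every
$G$-function. Work of Bombieri and Andr\'e shows that they can be
recognized from their generic radii, by the condition
$\prod_vR_v(\phi,1)\ne0$ \cite[IV.5.2]{A1}.

In \cite{A2}, Andr\'e gave the name \emph{$E$-operators} to the images
of the $G$-operators under $\cF$. Every $E$-function is killed by one,
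and their structure led him to a new proof of the Siegel--Shidlovskii
theorem \cite{A3}. He conjectured that they too can be recognized from
their generic radii. The answer is the following theorem, in which
$NR(\psi)$ is the Newton--Ramis polygon (\S2.3).

\begin{theorem}[Manjra--Remmal]\label{main}
A nonzero operator $\psi\in D$ is an $E$-operator if and only if
\begin{itemize}
\item[(1)] every slope of $NR(\psi)$ is $-1$ or $0$, and
\item[(2)] $\prod_{v\in V_0}R_v(\psi,\pi_v)\pi_v^{-1}\ne0$.
\end{itemize}
\end{theorem}

Andr\'e had proposed, in place of (1), that $\psi$ be nonsingular
outside $\{0,\infty\}$. Example 4.6 of \cite{MR2} shows that this is
too weak.

The proof in \cite{MR2} goes through solutions at singular points. It
moves between generic and singular points by an extension of
Christol's transfer theorem and a finiteness theorem for the slopes of
convergence polygons \cite{MR1}. It moves between $\psi$ and
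$\cF^{-1}\psi$ by a formal Laplace transform of solutions. It also
needs rationality of exponents, adjoint operators, a twist to remove
integer exponents, and Andr\'e's structure theorems
\cite[4.3, 6.1]{A2}. Manjra's companion criterion at infinity
\cite{Mn} likewise rests on Laplace transforms of local solutions.

We stay at generic points, and deduce both directions of Theorem
\ref{main} from one inequality at a single place.

\begin{theorem}\label{local}
Let $v\in V_0$, and let $r,r'>0$ satisfy $rr'=\pi_v$. Let $L\in D$ be
nonzero, of order $\nu$ in $\partial$ and of degree $m$ in $x$.
Suppose that the coefficient of $\partial^\nu$ in $L$ has degree $m$
and that all its roots have $v$-adic absolute value at most $r$. Then
\[
\frac{R_v(\cF L,r')}{r'}\ \ge\ \Big(\frac{R_v(L,r)}{r}\Big)^{\nu}.
\]
\end{theorem}

To prove it, we divide a high power of $\partial$ by $L$ and apply
$\cF$ to the resulting identity. This gives a differential equation
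for the solutions of $\cF L$ whose top term dominates, and their
Taylor coefficients are then bounded by induction. Beyond Theorem
\ref{local} we need only two classical facts on $G$-operators. They
are also used in \cite{MR2}, and neither involves $\cF$.

The ingredients have well-known origins. The division is the one that
appears in Galochkin's condition, and the induction is an ultrametric
form of Cauchy's estimates. The pairing of the radii $1$ and $\pi_v$,
already present in Andr\'e's conjecture, is the one behind Dwork's
normalization of the Fourier transform and its action on the weakly
completed Weyl algebra (see Noot-Huyghe \cite{NH} and Kedlaya
\cite{Ke}). We do not know an earlier reference for Theorem
\ref{local}.

Section 2 contains three elementary lemmas, and Section 3 states the
two facts on $G$-operators. Theorem \ref{local} is proved in Section
4. Sections 5 and 6 deduce the necessity and the sufficiency of (1)
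and (2).

\section{Notation and elementary results}

\subsection{Differential operators}

Write a nonzero $L\in D$ as $\sum_{j=0}^{\nu}a_j(x)\partial^j$ with
$a_\nu\ne0$. Its \emph{order} is $\nu$, its \emph{degree} is
$\deg L=\max_j\deg a_j$, and its \emph{leading coefficient} is
$a_\nu$. By Leibniz's rule,
\begin{equation}\label{monomial}
\cF(x^i\partial^j)=(-\partial)^ix^j\in(-1)^ix^j\partial^i
+\sum_{1\le k\le\min(i,j)}\bZ\,x^{j-k}\partial^{i-k}.
\end{equation}
Moreover, $\cF^2$ is the change of variable $x\mapsto-x$. It follows
that $\cF$ exchanges order and degree.

\begin{lemma}\label{division}
Let $L$ have order $\nu$, degree $m$ and leading coefficient $q$. For
each $n\ge\nu$ there are polynomials $A_{n,j}\in K[x]$, of degree at
most $m(n+1)$, such that
\begin{equation}\label{div}
q^{n+1}\partial^n-\sum_{0\le j<\nu}A_{n,j}\,\partial^j\ \in\ DL.
\end{equation}
If the coefficients of $L$ are $v$-integral, so are those of the
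$A_{n,j}$.
\end{lemma}

\begin{proof}
Let $P\in D$ have order at most $k$, where $k\ge\nu$, and let
$c\in K[x]$ be its coefficient of $\partial^k$. Then
$qP-c\,\partial^{k-\nu}L$ has order less than $k$ and degree at most
$\deg P+m$. Start from $P=\partial^n$, perform this step for
$k=n,n-1,\dots,\nu$, and multiply the result on the left by $q^\nu$.
No step introduces a denominator.
\end{proof}

\subsection{Generic radius of convergence}

Here and in Section 4 we fix $v\in V_0$ and omit it from the notation.
We use Legendre's formula in the form
\begin{equation}\label{factorial}
\lim_{n\to\infty}|n!|^{1/n}=\pi .
\end{equation}
For $r>0$, the Gauss norm $|\sum_ic_ix^i|_r=\max_i|c_i|r^i$ is
multiplicative. A \emph{generic point} of absolute value $r$ is an
element $t$ of a complete valued extension $\Omega$ of $K$ such that
$|P(t)|=|P|_r$ for all $P\in K[x]$. Since $-t$ is then generic too,
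\begin{equation}\label{sign}
R(\cF^2L,r)=R(L,r).
\end{equation}

Keep the notation of Lemma \ref{division}. As $q(t)\ne0$, the values
$y^{(j)}(t)$, $j<\nu$, of a solution $y\in\Omega[[x-t]]$ of $L$ can be
chosen freely. For $n\ge\nu$, \eqref{div} gives
$y^{(n)}(t)=q(t)^{-n-1}\sum_jA_{n,j}(t)y^{(j)}(t)$. Hence, by
\eqref{factorial},
\begin{equation}\label{radius}
\begin{gathered}
R(L,r)=\min\Big(r,\frac{\pi}{\lambda(L,r)}\Big),\\
\text{where}\quad
\lambda(L,r)=\frac1{|q|_r}\,\limsup_{n\to\infty}\,
\max_{j<\nu}|A_{n,j}|_r^{1/n}.
\end{gathered}
\end{equation}
This includes the case $\nu=0$, in which $\lambda(L,r)=0$ and
$R(L,r)=r$.

\begin{lemma}\label{change}
Let $L$ have degree $m$, and let $0<r\le s$. Then $R(L,r)>0$ and
\[
R(L,r)\ge\min\big(r,\ (r/s)^mR(L,s)\big).
\]
\end{lemma}

\begin{proof}
After multiplying $L$ by a constant, we may assume that its
coefficients are $v$-integral. Then
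$|A_{n,j}|_r\le\max(1,r)^{m(n+1)}$, so $\lambda(L,r)$ is finite. Next,
$|A_{n,j}|_r\le|A_{n,j}|_s$ and $|q|_r\ge(r/s)^m|q|_s$, so
$\lambda(L,r)\le(s/r)^m\lambda(L,s)$. Both claims now follow from
\eqref{radius}.
\end{proof}

\subsection{The Newton--Ramis polygon}

To the monomial $x^j\partial^i$ attach the half-line
$\{u\le i,\ w=j-i\}$ of the $(u,w)$-plane. The polygon $NR(\psi)$ is
the convex hull of the half-lines attached to the monomials that occur
in $\psi$. As in \cite{MR2}, a vertical side has slope $\infty$, so
condition (1) excludes it.

Recall Fuchs's conditions: an operator
$\phi=\sum_ja_j(x)\partial^j$ of order $\nu$ is \emph{regular at $0$},
respectively \emph{regular at infinity}, when for all $j$
\begin{equation}\label{fuchs}
j-\ord_0a_j\le\nu-\ord_0a_\nu,
\quad\text{respectively}\quad
j-\deg a_j\ge\nu-\deg a_\nu.
\end{equation}
The next lemma is standard (see \cite[V.1]{Ma} and
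\cite[2.6.2]{MR2}). We include its proof.

\begin{lemma}\label{polygon}
Let $\phi\in D$ have order $\nu$ and degree $m$, and let
$\psi=\cF\phi$. The slopes of $NR(\psi)$ belong to $\{-1,0\}$ if and
only if $\phi$ is regular at $0$ and at infinity. In that case the
leading coefficient of $\phi$ has degree $m$, and that of $\psi$ is a
constant times $x^\nu$.
\end{lemma}

\begin{proof}
Write $\phi=\sum a_{ij}x^i\partial^j$ and $S=\{(i,j):a_{ij}\ne0\}$.
All the monomials on the right of \eqref{monomial} have their
half-lines at height $j-i$. Among the pairs of $S$ with a given value
of $j-i$, the one with largest $i$ contributes to $\psi$ a term in
$x^j\partial^i$ that cannot cancel. So $NR(\psi)$ is the convex hull
of the half-lines $\{u\le i,\ w=j-i\}$ for $(i,j)\in S$.

Let $w_+$ and $w_-$ be the largest and smallest values of $j-i$ on
$S$. The largest value of $u+w$ on $NR(\psi)$ is $\nu$. Thus the
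slopes belong to $\{-1,0\}$ exactly when $NR(\psi)$ is the whole
region $\{w_-\le w\le w_+,\ u+w\le\nu\}$. This happens exactly when
$w_+$ and $w_-$ are each attained at a pair of $S$ with $j=\nu$, and
these are the two conditions \eqref{fuchs}.

The condition at infinity gives $\deg a_j<\deg a_\nu$ for $j<\nu$.
Hence $\deg a_\nu=m$, and $(m,\nu)$ is the only pair of $S$ with
$i=m$. By \eqref{monomial}, the leading coefficient of $\psi$ is
$(-1)^ma_{m\nu}x^\nu$.
\end{proof}

\section{$G$-operators}

Let $\phi\in D$ have order $\nu$ and leading coefficient $q$. For
$1\le k\le n$, take the remainder of $q^k\partial^{k+\nu-1}/k!$ under
right division by $\phi$. One calls $\phi$ a \emph{$G$-operator} if
the coefficients of these $n$ remainders have a common denominator
that grows at most geometrically with $n$ \cite[3.1]{A2}. For $\nu=0$
the condition is empty. We quote two results.

\begin{theorem}[Bombieri--Andr\'e]\label{BA}
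A nonzero $\phi\in D$ is a $G$-operator if and only if
$\prod_{v\in V_0}R_v(\phi,1)\ne0$.
\end{theorem}

\begin{theorem}[Katz]\label{katz}
If $\prod_{v\in V_0}R_v(\phi,1)\ne0$, then all singularities of
$\phi$, finite or infinite, are regular.
\end{theorem}

The first is \cite[IV.5.2]{A1}, and the second goes back to
\cite[13.0]{Ka}. Both are stated in this form in \cite[3.3, 3.4]{A2}.

\section{Comparison of radii of convergence}

The substance of Theorem \ref{local} is the following estimate, at a
radius $s$ larger than $r'$.

\begin{proposition}\label{key}
Let $L$ and $r$ be as in Theorem \ref{local}. If $s>\pi/R(L,r)$, then
$R(\cF L,s)\ge\pi/r$.
\end{proposition}

\begin{proof}
We may assume that the leading coefficient $q$ of $L$ is monic. The
hypothesis on its degree and roots then gives $|q|_r=r^m$. By
\eqref{radius}, the hypothesis on $s$ means that $rs>\pi$ and
$s>\lambda(L,r)$. The first inequality and \eqref{factorial} show that
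\[
C=\sup_{i\ge0}\,|i!|\,(rs)^{-i}
\]
is finite. The second shows that $r^{-m(n+1)}s^{-n}|A_{n,j}|_r\to0$ as
$n\to\infty$. We can therefore fix one integer $n\ge\nu$ such that,
with $d=m(n+1)$,
\begin{equation}\label{small}
C\,s^{j-n}\,|A_{n,j}|_r\le\tfrac12\,r^d\qquad(0\le j<\nu).
\end{equation}
Write $q^{n+1}=x^d-B$. Then $\deg B<d$ and $|B|_r\le r^d$. Also
$\deg A_{n,j}\le d$, by Lemma \ref{division}.

Let $t$ be a generic point of absolute value $s$, and let
$y\in\Omega[[x-t]]$ be a solution of $\cF L$. Applying $\cF$ to
\eqref{div}, we see that $y$ is killed by
$q(-\partial)^{n+1}x^n-\sum_jA_{n,j}(-\partial)\,x^j$. So $z=x^ny$
satisfies
\begin{equation}\label{eqz}
(-\partial)^dz=B(-\partial)\,z
+\sum_{0\le j<\nu}A_{n,j}(-\partial)\big(x^{j-n}z\big).
\end{equation}

For $f\in\Omega[[x-t]]$ put
\[
N_k(f)=\max_{0\le i\le k}\,r^{-i}|f^{(i)}(t)|.
\]
For $a\in\bZ$ we have $(x^a)^{(i)}=i!\binom ai x^{a-i}$ with
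$\binom ai\in\bZ$, so $N_k(x^a)\le Cs^a$. Leibniz's rule then gives
\begin{equation}\label{mult}
N_k(x^af)\le C\,s^a\,N_k(f).
\end{equation}
If $P\in K[x]$ has degree at most $e$ and $h\ge0$, the ultrametric
inequality gives
\begin{equation}\label{der}
\big|\big(\partial^hP(-\partial)f\big)(t)\big|
\le r^h\,|P|_r\,N_{h+e}(f).
\end{equation}

Now let $k>d$. Differentiate \eqref{eqz} $k-d$ times and evaluate at
$t$. Using first \eqref{der}, and then \eqref{mult} and \eqref{small},
we obtain
\begin{align*}
r^{-k}|z^{(k)}(t)|
&\le r^{-d}\max\Big(|B|_r\,N_{k-1}(z),\
\max_{j<\nu}|A_{n,j}|_r\,N_k(x^{j-n}z)\Big)\\
&\le\max\big(N_{k-1}(z),\ \tfrac12N_k(z)\big).
\end{align*}
Hence $N_k(z)\le\max\big(N_{k-1}(z),\frac12N_k(z)\big)$, which forces
$N_k(z)=N_{k-1}(z)$. The sequence $N_k(z)$ is therefore bounded, and
by \eqref{mult} so is $N_k(y)$. In other words,
$|y^{(k)}(t)|=O(r^k)$. By \eqref{factorial}, the radius of convergence
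of $y$ is at least $\pi/r$. Since also $s>\pi/r$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $s>\pi/R(L,r)$. Then $s>r'$, and $R(\cF L,s)\ge r'$ by Proposition
\ref{key}. Since $\cF L$ has degree $\nu$, Lemma \ref{change} gives
\[
R(\cF L,r')\ge(r'/s)^\nu\,r'.
\]
As $s$ decreases to $\pi/R(L,r)$, the ratio $r'/s$ tends to
$R(L,r)/r$.
\end{proof}

\section{Necessary conditions}

Let $\psi=\cF\phi$, where $\phi$ is a $G$-operator of order $\nu$. By
Theorems \ref{BA} and \ref{katz}, $\prod_vR_v(\phi,1)\ne0$ and $\phi$
is regular at $0$ and at infinity. Lemma \ref{polygon} gives condition
(1), and shows that the leading coefficient of $\phi$ has degree
$\deg\phi$.

The roots of this coefficient are $v$-integral for all but finitely
many $v$. At each such $v$, Theorem \ref{local} with $L=\phi$, $r=1$
and $r'=\pi_v$ gives
\[
R_v(\psi,\pi_v)\,\pi_v^{-1}\ \ge\ R_v(\phi,1)^{\nu}.
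\]
At the remaining places, $R_v(\psi,\pi_v)>0$ by Lemma \ref{change}.
Taking the product over $v$ gives condition (2). \qed

\section{Sufficient conditions}

Let $\psi$ have order $m$ and degree $\nu$ and satisfy (1) and (2).
Then $\phi=\cF^{-1}\psi$ has order $\nu$ and degree $m$. By (1) and
Lemma \ref{polygon}, the leading coefficient of $\psi$ is a constant
times $x^\nu$. So Theorem \ref{local} applies at every place $v$, with
$L=\psi$, $r=\pi_v$ and $r'=1$. Together with \eqref{sign}, it gives
\[
R_v(\phi,1)=R_v(\cF\psi,1)\ \ge\
\big(R_v(\psi,\pi_v)\,\pi_v^{-1}\big)^{m}.
\]
By (2), $\prod_vR_v(\phi,1)\ne0$. Thus $\phi$ is a $G$-operator by
Theorem \ref{BA}, and $\psi$ is an $E$-operator. This completes the
proof of Theorem \ref{main}. \qed

\begin{remark}
In this section, condition (1) served only to show that the leading
coefficient of $\psi$ is a constant times $x^{\deg\psi}$. That weaker
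property, which does not include regularity at $0$, can therefore
replace (1) in Theorem \ref{main}. It fails for the counterexample
$x\partial-a-bx^2$ of \cite[4.6]{MR2}, which has degree $2$ and
leading coefficient $x$.
\end{remark}

\end{document}
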